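\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lm}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{rem}[prop]{Remark}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ft}{\mathbf{t}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\Br}{{\rm Br}}
\newcommand{\cutHW}{{\rm cut}_{\rm HW}}
\newcommand{\cutD}{{\rm cut}_{\rm D}}
\newcommand{\dGHP}{d_{\rm GHP}}
\newcommand{\Gn}{\cG^{(n)}}
\newcommand{\Ghat}{\widehat{\cG}^{(n)}}
\newcommand{\Gtil}{\widetilde{\cG}^{(n)}}
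\newcommand{\TBr}{\cT_{\rm Br}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of Gromov-Hausdorff-Prokhorov convergence\\ for vertex cut-trees of $n$-leaf Galton-Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
He and Winkel showed that a critical finite-variance Galton-Watson tree conditioned to have $n$ leaves converges, jointly with its vertex cut-tree and in the Gromov-Hausdorff-Prokhorov sense, to the Brownian CRT and its cut-tree. We give a short proof of this theorem. The times at which pairs of points are separated place all cut-trees in the single space $L^1[0,1]$, where we prove convergence of sets and of measures directly. Tightness comes from a fourth-moment bound, obtained by induction from the branching property. The only substantial results we quote are Kortchemski's limit theorems for the uncut tree and the fact that the Brownian cut-tree is a Brownian CRT.

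\emph{AMS 2010 subject classifications: Primary 60J80; Secondary 60F17, 60C05.}
\end{abstract}

\section{Introduction}

Let $\ft$ be a finite \emph{rooted planar tree} with root $\rho$. We write $k_v$ for the number of children of a vertex $v$ and $|v|$ for its generation. We write $u\preceq v$, and call $u$ an \emph{ancestor} of $v$, if $u$ lies on the path from $\rho$ to $v$, ends included. Vertices with $k_v=0$ are \emph{leaves}, and $\lambda(\ft)$ is their number. Vertices with $k_v\ge2$ are \emph{branch points}, and they form the set $\Br(\ft)$. Suppose that no vertex has exactly one child and that $\lambda(\ft)=n\ge2$. Then $\ft$ has at most $2n-1$ vertices, and
\begin{equation}\label{pi}
\pi_\ft(v)=\frac{k_v-1}{n-1},\qquad v\in\Br(\ft),
\end{equation}
is a probability measure. He and Winkel \cite{HW} associate two cut-trees with $\ft$.
\begin{itemize}
\item Pick $v$ according to $\pi_\ft$ and \emph{cut} it, that is, delete the edges from $v$ to its children. This leaves $k_v+1$ trees, one of which has $v$ as a leaf. Continue independently in each of them until only single vertices remain. The \emph{vertex cut-tree} $\cutHW(\ft)$ is the genealogical tree of the components, with $k_v-2$ extra leaves added as children of the component that is split at $v$. It carries the uniform measure on its leaves.
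\item Form $\widehat\ft$ by giving each $v\in\Br(\ft)$ a further $k_v-2$ childless children, and equip it with the uniform measure on its $2n-2$ edges. \emph{Dieuleveut's cut-tree} $\cutD(\widehat\ft)$ is the genealogical tree of a fragmentation of this edge set. A branch point is picked with probability proportional to its number of children in $\widehat\ft$, the edges to these children become singletons, and the other edges of the component split into connected classes. This tree also carries the uniform measure on its leaves.
\end{itemize}
Since $v$ has $2(k_v-1)$ children in $\widehat\ft$, both rules pick branch points with the same probabilities. As in \cite{HW}, we couple them by making the same picks.

Random cutting of trees goes back to Meir and Moon \cite{MM}. The scaling limits closest to our subject are the following.
\begin{itemize}
\item Bertoin and Miermont \cite{BM} defined the cut-tree ${\rm cut}(\TBr)$ of the Brownian Continuum Random Tree (CRT) $\TBr$ from the fragmentation of Aldous and Pitman \cite{AP}. They showed that it is the Gromov-Prokhorov (GP) limit of edge cut-trees of Galton-Watson trees with $n$ vertices. Dieuleveut \cite{Die} proved the analogue for vertex cut-trees, and also treated stable limits.
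\item Broutin and Wang \cite{BW} obtained GP and Gromov-Hausdorff-Prokhorov (GHP) limits for cut-trees of $\mathbf{p}$-trees.
\item He and Winkel \cite{HW} proved GHP convergence for Galton-Watson trees with $n$ leaves, which is Theorem \ref{thm1} below. They compute the splitting probabilities of $\cutHW$ and verify the convergence criterion of Haas and Miermont \cite{HM} by local limit estimates. To identify the joint limit, they adapt Dieuleveut's GP proof, which requires a new bound on expected generation sizes. They then combine the two convergences by showing that the mass measure of $\TBr$ is a function of its metric.
\end{itemize}
We know of no other proof of that theorem, and the one given here needs none of these ingredients.

Fix a critical offspring distribution $\nu$ with variance $\sigma^2\in(0,\infty)$, and let $\cG$ be a Galton-Watson tree with this offspring distribution. As in \cite{HW} we take $\nu_1=0$; Remark \ref{remunary} removes this restriction. Throughout, $n\ge2$ is restricted to values with $\bP(\lambda(\cG)=n)>0$. Let $\Gn$ be $\cG$ conditioned on $\lambda(\cG)=n$, with the uniform measure on its leaves. Write $\pi_n=\pi_{\Gn}$ and
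$$c_n=\frac{\sqrt n}{\sigma\sqrt{\nu_0}},\qquad c_n'=\frac{\sqrt{\nu_0}\sqrt n}{\sigma}.$$
We index the branch points of $\Gn$ by $[0,1]$ and cut them in continuous time.
\begin{itemize}
\item For $1\le i\le n-1$, let $b_i$ be the last common ancestor of the $i$th and $(i+1)$st leaves in planar order. Set $v_n(x)=b_i$ for $\frac{i-1}{n-1}\le x<\frac{i}{n-1}$, and $v_n(1)=b_{n-1}$. A branch point $v$ occurs $k_v-1$ times among the $b_i$, so $v_n$ maps Lebesgue measure to $\pi_n$.
\item Given $\Gn$, cut each branch point $v$ at an independent exponential time $\theta_v$ of rate $\omega_v=c_n'\pi_n(v)$. This realises the splitting rule above. The \emph{separation time} $\tau_n(x,z)$ is the minimum of $\theta_u$ over the path from $v_n(x)$ to $v_n(z)$, ends included.
\item Define two \emph{coding functions} by $h_n(x)=|v_n(x)|/c_n$ and $g_n(x)=\sum_{u\preceq v_n(x)}\omega_u$.
\end{itemize}
The tree $\TBr$ is coded by $h=2B^{\rm ex}$, where $B^{\rm ex}$ is a normalised Brownian excursion. Its fragmentation has separation times $\tau(x,z)$, $x,z\in[0,1]$; see Section \ref{secbr}. The proof has three steps.
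\begin{enumerate}
\item We have $(h_n,g_n)\to(h,h)$ in distribution for the uniform norm.
\item There is a coupling in which $\|h_n-h\|_\infty\to0$ a.s.\ and, for every $t>0$,
$$e_n(t):=\bE\int_0^1\!\!\int_0^1\left|1_{\{\tau_n(x,z)>t\}}-1_{\{\tau(x,z)>t\}}\right|dx\,dz\longrightarrow0.$$
\item The \emph{residual height} $r_n(t):=\max_x\int_0^1(\tau_n(x,z)-t)^+dz$ satisfies
$$\lim_{t\to\infty}\limsup_{n\to\infty}\bE\left[r_n(t)^4\right]=0.$$
\end{enumerate}
These steps control cut-trees because the Brownian cut-tree distance is the $L^1$ distance between the functions $\tau(x,\cdot)$, and the same is asymptotically true for $\tau_n$. They lead to the following result.

\begin{thm}[He and Winkel \cite{HW}]\label{thm1}
As $n\to\infty$,
$$\left(\frac{\Gn}{c_n},\ \frac{\Ghat}{c_n},\ \frac{\cutHW(\Gn)}{c_n'},\ \frac{\cutD(\Ghat)}{c_n'}\right)\longrightarrow\big(\TBr,\ \TBr,\ {\rm cut}(\TBr),\ {\rm cut}(\TBr)\big)$$
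in distribution, for the product of the four {\rm GHP} topologies.
\end{thm}

Several ideas in the proof come from earlier work. Comparing numbers of cuts with time integrals of fragment masses is the method of \cite{BM}, and integrated separation times from the root appear in Abraham and Delmas \cite{AD}. The reflection in Step 1 is taken from \cite{Die}. Step 2 uses the representation of cuts by Poisson points under an excursion, due to Abraham and Serlet \cite{AS}; see also \cite{ABH,The}, and \cite{BHT} for convergence of fragment masses via coding functions. Step 3 rests on a fixed-time version of the Markov branching property found in \cite{HW}, for a cutting rule studied in \cite{ADH}. Inductive moment bounds for heights of Markov branching trees appear in \cite{HM}. Discarding subtrees of small mass, as we do in Section \ref{secded}, is developed systematically by Duquesne and Winkel \cite{DW}. We have not seen the $L^1$ description of cut-trees, or its use to prove convergence, elsewhere. Step 3 depends on the conditioning by leaves, so we make no claim about trees with $n$ vertices.

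Section \ref{sec2} states the results we quote, embeds the cut-trees in $L^1$ and derives Theorem \ref{thm1} from the three steps. Section \ref{sec3} proves the steps.

\section{Preliminaries}\label{sec2}

\subsection{Limit theorems for the uncut tree, and random edge lengths}

In this subsection, vertices may have exactly one child. Let $\widetilde\nu$ be a critical offspring distribution with variance $\widetilde\sigma^2\in(0,\infty)$ that is aperiodic, meaning that its support generates $\bZ$. Let $\widetilde\cG$ be the associated Galton-Watson tree, and $\Gtil$ its version conditioned to have $n$ leaves. List the vertices of $\Gtil$ in depth-first order as $w_0,\dots,w_{\zeta-1}$. The Lukasiewicz path is $\cX_j=\sum_{i<j}(k_{w_i}-1)$, and the height function is $\cH_j=|w_j|$, with $\cH_\zeta=0$. We quote the finite-variance case of results (I) and (II) in the introduction of \cite{Kor}.

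\begin{prop}[Kortchemski \cite{Kor}]\label{propkor}
Let $n\to\infty$ along values with $\bP(\lambda(\widetilde\cG)=n)>0$. Then $n^{3/2}\bP(\lambda(\widetilde\cG)=n)$ has a positive limit, and
$$\left(\frac{\cX_{\lfloor\zeta x\rfloor}}{\widetilde\sigma\sqrt\zeta},\ \frac{\widetilde\sigma\,\cH_{\lfloor\zeta x\rfloor}}{\sqrt\zeta}\right)_{0\le x\le1}\longrightarrow(B^{\rm ex},2B^{\rm ex})$$
in distribution for the uniform norm.
\end{prop}

The next lemma says that i.i.d.\ edge lengths do not affect distances on the scale $\sqrt n$.

\begin{lm}\label{lmlengths}
Let $\ft_n$ be random rooted trees with at most $2n$ vertices. Given $\ft_n$, attach to the vertices i.i.d.\ variables $E_u\ge0$, whose law is fixed and has mean $m>0$ and a finite sixth moment. Put $S(v)=\sum_{u\preceq v}E_u$. If $\max_v|v|/\sqrt n$ or $\max_vS(v)/\sqrt n$ is tight, then
$$\max_v\big|S(v)-m|v|\big|/\sqrt n\longrightarrow0\qquad\mbox{in probability.}$$
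\end{lm}
\begin{proof}
Let $D_n=1+\max_v|v|$. By the law of large numbers along a longest path, we have $\bP(\max_vS(v)\ge mD_n/2\mid\ft_n)\ge1/2$ whenever $D_n$ exceeds some constant. So $D_n/\sqrt n$ is tight under either hypothesis. A sum of $k$ independent copies of $E_u-m$ has sixth moment at most $Ck^3$. Markov's inequality and a union bound give
$$\bP\Big(\max_v\big|S(v)-m(|v|+1)\big|>\eps\sqrt n\ \Big|\ \ft_n\Big)\le\frac{2n\,CD_n^3}{\eps^6n^3},$$
which tends to $0$ in probability.
\end{proof}

\subsection{The GHP topology and skeletons}

Consider two compact metric spaces $T$ and $T'$, with roots $\rho,\rho'$ and probability measures $\mu,\mu'$. Embed them isometrically in a common space, and add up the Hausdorff distance, the distance between the roots and the Prokhorov distance $d_{\rm P}(\mu,\mu')$. The infimum over all embeddings is $\dGHP(T,T')$; see \cite{Mie}. Discrete trees are vertex sets with the graph distance, and the mass of an edge is placed at its endpoint further from the root. We write $T/c$ for $T$ with distances divided by $c$. We use two standard bounds.
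\begin{itemize}
\item[(G1)] Let $p$ and $p'$ map one probability space onto $T$ and $T'$, with image measures $\mu$ and $\mu'$. Suppose that $|d(p(x),p(z))-d'(p'(x),p'(z))|\le\eps$ and $|d(\rho,p(x))-d'(\rho',p'(x))|\le\eps$ for all $x,z$. Then $\dGHP(T,T')\le2\eps$. (Join $\rho$ to $\rho'$, and each $p(x)$ to $p'(x)$, at distance $\eps/2$.)
\item[(G2)] If $\mu$ and $\mu'$ live on one space and $|\mu(f)-\mu'(f)|\le\eps^2$ for all bounded $1$-Lipschitz $f$, then $d_{\rm P}(\mu,\mu')\le\eps$. (Take $f=(\eps-d(\cdot,A))^+$ for closed $A$.)
\end{itemize}

Let $\ft$ be as in (\ref{pi}). Its \emph{skeleton} ${\rm sk}(\ft)$ is the subtree $\Br(\ft)$, with root $\rho$ and measure $\pi_\ft$.

\begin{lm}\label{lmskel}
If $\ft$ carries the uniform measure $\mu$ on its leaves, then $\dGHP(\ft/c,{\rm sk}(\ft)/c)\le1/c+2/\sqrt c$ for all $c>0$.
\end{lm}
\begin{proof}
Let $f$ be $1$-Lipschitz on $\ft$ with $f(\rho)=0$, and write $\bar v$ for the parent of $v$. Then
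$$n\mu(f)-(n-1)\pi_\ft(f)=\sum_v(1-k_v)f(v)=\sum_{v\ne\rho}\big(f(v)-f(\bar v)\big).$$
The last sum and $\pi_\ft(f)$ are both at most $2n$ in modulus, so $|\mu(f)-\pi_\ft(f)|\le4$. Now rescale, apply (G2), and note that every leaf is adjacent to the skeleton.
\end{proof}

Put $\cB_n={\rm sk}(\Gn)$ and $\cC_n={\rm sk}(\cutHW(\Gn))$. Label each component that is not a single vertex by the branch point at which it is cut. This identifies the vertex set of $\cC_n$ with $\Br(\Gn)$. In $\cutHW(\Gn)$, the vertex $v$ has $2k_v-1$ children, so its mass in $\cC_n$ is proportional to $2k_v-2$. Hence $\cB_n$ and $\cC_n$ are two trees on the same set, with the same measure $\pi_n$.

\begin{cor}\label{corred}
Theorem \ref{thm1} holds if $(\cB_n/c_n,\cC_n/c_n')\to(\TBr,{\rm cut}(\TBr))$ in distribution in ${\rm GHP}^2$.
\end{cor}
\begin{proof}
Lemma \ref{lmskel} deals with $\Gn$ and $\cutHW(\Gn)$. The tree $\Ghat$ is $\cB_n$ with leaves attached, and moving each atom of its measure to the parent gives $\pi_n$. A non-singleton component in Dieuleveut's fragmentation consists of the edges to the children of a maximal connected set of uncut branch points. So $\cutD(\Ghat)$ is $\cC_n$ with $2k_v-2$ leaves attached to each $v$, and moving atoms to parents again gives $\pi_n$. Before scaling, these two trees are therefore within GHP distance $2$ of $\cB_n$ and $\cC_n$, respectively.
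\end{proof}

\subsection{The Brownian cut-tree as a subset of $L^1$}\label{secbr}

For a bounded function $g\colon[0,1]\to[0,\infty)$, let $m_g(x,z)$ be the infimum of $g$ over the closed interval with ends $x$ and $z$, and let $d_g(x,z)=g(x)+g(z)-2m_g(x,z)$. The Brownian CRT $\TBr$ is the quotient of $[0,1]$ by the pseudo-metric $d_h$ \cite{Ald}. With $p$ the quotient map, its root is $p(0)$ and its measure $\mu_{\rm Br}$ is the image of Lebesgue measure under $p$. It is a compact real tree, and $\mu_{\rm Br}$ has full support and no atoms. We denote its length measure by $\ell$.

Given $h$, let marks fall on $\TBr$ according to a Poisson process of intensity $\ell(da)\,dt$. Let $\tau(x,z)$ be the first time at which a mark falls on an ancestor of exactly one of $p(x)$ and $p(z)$. Write $|\cdot|$ for Lebesgue measure. For almost every $x$, the quantity $M(x,t)=|\{z\colon\tau(x,z)>t\}|$ is the mass of the fragment containing $p(x)$ at time $t$. With an extra point $\partial$ as root, define
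$$\delta(\partial,x)=\int_0^\infty M(x,t)\,dt,\qquad\delta(x,x')=\int_{\tau(x,x')}^\infty\big(M(x,t)+M(x',t)\big)\,dt.$$
Let $U_1,U_2,\dots$ be independent and uniform on $[0,1]$. The \emph{Brownian cut-tree} ${\rm cut}(\TBr)$ is the completion of the real tree spanned by $\partial,U_1,U_2,\dots$ under $\delta$, equipped with the limiting empirical measure of the $U_i$. Bertoin and Miermont \cite[Section 1.4]{BM} show that it has the same law as $\TBr$. In particular, \emph{it is compact and its measure has full support}. This is all we take from \cite{BM}.

Write $\|\cdot\|$ for the norm of $L^1=L^1[0,1]$ and $\wedge$ for the pointwise minimum. Put $\phi(x)=\tau(x,\cdot)$.

\begin{lm}\label{lmL1}
Almost surely, $\phi(x)\in L^1$ for almost every $x$. Let $\mu_\cK$ be the image of Lebesgue measure under $\phi$, and let $\cK\subset L^1$ be its support. Then $(\cK,\|\cdot\|,0,\mu_\cK)$ is isometric to ${\rm cut}(\TBr)$ as a rooted measured space. Moreover, $f\wedge t\in\cK$ for all $f\in\cK$ and $t\ge0$.
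\end{lm}
\begin{proof}
By Fubini's theorem, $\|\phi(x)\wedge t\|=\int_0^tM(x,s)\,ds$. So for almost every $x$, the increasing path $t\mapsto\phi(x)\wedge t$, $t\in[0,\infty]$, traces a geodesic in $L^1$ from $0$ to $\phi(x)$, of finite length $\delta(\partial,x)$.

The definition of $\tau$ gives $\tau(x,z)\ge\tau(x,x')\wedge\tau(x',z)$ for all $x,x',z$. Hence the two smallest of these three times are equal, and
$$\phi(x)\wedge\phi(x')=\phi(x)\wedge\tau(x,x')=\phi(x')\wedge\tau(x,x').$$
Combine this with the identity
\begin{equation}\label{minid}
\|f-f'\|=\|f\|+\|f'\|-2\|f\wedge f'\|,\qquad f,f'\ge0,
\end{equation}
for $f=\phi(x)\wedge t$ and $f'=\phi(x')\wedge t'$. It shows that the geodesics of $x$ and $x'$ agree up to time $\tau(x,x')$ and then branch as in a tree, and that $\|\phi(x)-\phi(x')\|=\delta(x,x')$.

Thus $\cR=\{\phi(U_i)\wedge t\colon i\ge1,\ t\in[0,\infty]\}$ is the real tree spanned by the sample, and its closure in $L^1$ is ${\rm cut}(\TBr)$. The empirical measures of the $\phi(U_i)$ converge to $\mu_\cK$. Since the limit has full support, the closure of $\cR$ is $\cK$. Finally, $f\mapsto f\wedge t$ is continuous and maps $\cR$ into itself.
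\end{proof}

\subsection{Discrete cut-trees as subsets of $L^1$}

Write $\preceq^*$ for the ancestral order of $\cC_n$, and $u^-$ for the parent of $u$ in $\cC_n$. If $u$ is the root of $\cC_n$, set $\theta_{u^-}=0$. The component that is cut at $u$ exists from time $\theta_{u^-}$ to time $\theta_u$. Its branch points are indexed by the set $F_u=\{x\colon u\preceq^*v_n(x)\}$, and their total rate is $c_n'|F_u|$. Put
$$E_u=c_n'|F_u|\,(\theta_u-\theta_{u^-}),\qquad S(v)=\sum_{u\preceq^*v}E_u.$$
The function $\phi_n(x)=\tau_n(x,\cdot)$ depends on $x$ only through $v=v_n(x)$, and we also denote it by $\phi_n(v)$. Let $\cK_n\subset L^1$ be the range of $\phi_n$. Equip it with the image $\mu_{\cK_n}$ of Lebesgue measure, and root it at the image of the root of $\cC_n$.

\begin{lm}\label{lmdisc}
Given $\cC_n$, the $E_u$ are independent standard exponential variables. If $v''$ is the last common ancestor of $v$ and $v'$ in $\cC_n$, then
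$$c_n'\|\phi_n(v)\|=S(v),\qquad c_n'\|\phi_n(v)-\phi_n(v')\|=S(v)+S(v')-2S(v'').$$
\end{lm}
\begin{proof}
Work given $\Gn$. The first cut in a component occurs after an exponential time, whose rate is the total rate of that component. This time is independent of the vertex that is cut, and the remaining clocks start afresh. The first claim follows by induction on the number of branch points.

Two branch points stay uncut and in one component until the first cut on the path between them. So their separation time is the cut time of their last common ancestor in $\cC_n$. This means that
\begin{equation}\label{phin}
\phi_n(v)=\sum_{u\preceq^*v}(\theta_u-\theta_{u^-})1_{F_u},\qquad\mbox{and}\qquad\phi_n(v)\wedge\theta_u=\phi_n(u)\quad\mbox{for }u\preceq^*v.
\end{equation}
The sets $F_u$ of incomparable vertices are disjoint, so $\phi_n(v)\wedge\phi_n(v')=\phi_n(v'')$. Now integrate (\ref{phin}) and use (\ref{minid}).
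\end{proof}

\subsection{Deduction of Theorem \ref{thm1} from the three steps}\label{secded}

\begin{proof}[Proof of Theorem \ref{thm1}]
We work in the coupling of Step 2. By Corollary \ref{corred} and Lemma \ref{lmL1}, it suffices to show that $\cB_n/c_n\to\TBr$ and $\cC_n/c_n'\to\cK$ in probability.

\emph{The tree.} For $i\le j$, the last common ancestor of $b_i$ and $b_j$ is the vertex of least generation among $b_i,\dots,b_j$. So the distance between $v_n(x)$ and $v_n(z)$ in $\cB_n/c_n$ is $d_{h_n}(x,z)$. By (G1),
$$\dGHP(\cB_n/c_n,\TBr)\le8\|h_n-h\|_\infty\longrightarrow0.$$

\emph{From $\cC_n$ to $\cK_n$.} We have $\max_vS(v)/c_n'=r_n(0)\le t+r_n(t)$ for all $t$, so this sequence is tight by Step 3. Apply Lemma \ref{lmlengths} to $\cC_n$, with $m=1$. Together with Lemma \ref{lmdisc} and (G1), it gives $\dGHP(\cC_n/c_n',\cK_n)\to0$ in probability.

It remains to compare $\cK_n$ with $\cK$ inside $L^1$. The root of $\cK_n$ is the constant function equal to the time of the first cut. This time is exponential with rate $c_n'$, so it tends to $0$.

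\emph{The measures.} Let $\Delta_n=\int_0^1\|\phi_n(x)-\phi(x)\|\,dx=\iint|\tau_n-\tau|$. For every $t$,
$$\Delta_n\le\iint|\tau_n\wedge t-\tau\wedge t|+r_n(t)+\iint(\tau-t)^+.$$
The first term has mean $\int_0^te_n(s)\,ds$, which tends to $0$ as $n\to\infty$ by Step 2. The second is controlled by Step 3. The third tends to $0$ a.s.\ as $t\to\infty$, because $\iint\tau\le\max_{f\in\cK}\|f\|<\infty$. Hence $\Delta_n\to0$ in probability. By (G2), $d_{\rm P}(\mu_{\cK_n},\mu_\cK)\le\sqrt{\Delta_n}\to0$.

\emph{The sets.} Since $\cK$ is compact and is the support of $\mu_\cK$, the $\eps$-balls centred in $\cK$ have $\mu_\cK$-mass at least some $\beta>0$. Once $\sqrt{\Delta_n}<\eps\wedge\beta$, every point of $\cK$ is within $2\eps$ of $\cK_n$.

For the converse, fix $t>0$ and $\eta\in(0,1)$, and let $v\in\cC_n$. Let $u$ be the last vertex with $|F_u|>\eta$ on the path in $\cC_n$ from the root to $v$. By (\ref{phin}), we have $0\le\phi_n(v)-\phi_n(u)\le\phi_n(v)$, and this difference vanishes outside a set of measure at most $\eta$. Therefore
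$$\|\phi_n(v)-\phi_n(u)\|\le\eta t+r_n(t).$$
Averaging over $F_u$, we find $x\in F_u$ with $\phi(x)\in\cK$ and $\|\phi_n(x)-\phi(x)\|\le\Delta_n/\eta$. Truncation does not increase $L^1$ distances. So $\phi_n(u)=\phi_n(x)\wedge\theta_u$ is within $\Delta_n/\eta$ of $\phi(x)\wedge\theta_u$, which belongs to $\cK$ by Lemma \ref{lmL1}. Thus
$$\max_{f\in\cK_n}{\rm dist}(f,\cK)\le\eta t+r_n(t)+\Delta_n/\eta.$$
Choosing $t$ large, then $\eta$ small, then $n$ large, we see that the left-hand side tends to $0$ in probability. Hence $\dGHP(\cK_n,\cK)\to0$ in probability.
\end{proof}

\begin{rem}\label{remunary}\rm
If $\nu_1>0$, chains of single-child vertices are read as long edges, as in \cite{HW}. The tree then arises from the one with offspring distribution $\nu_k/(1-\nu_1)$, $k\ne1$, by assigning i.i.d.\ geometric edge lengths of mean $m=1/(1-\nu_1)$. This changes neither the cut-trees nor $c_n'$, and it multiplies $c_n$ by $m$. By Lemma \ref{lmlengths}, it also multiplies all distances by $m$, up to a uniform error $o(\sqrt n)$ in probability. So Theorem \ref{thm1} extends to this case.
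\end{rem}

\section{Proof of the three steps}\label{sec3}

\subsection{Step 1: Convergence of the two coding functions}

Since $\nu$ may be periodic, we apply Proposition \ref{propkor} to $\widetilde\nu=\frac12(\nu+\delta_1)$. This distribution is critical and aperiodic, with $\widetilde\sigma^2=\sigma^2/2$ and $\widetilde\nu_0=\nu_0/2$. We obtain $\Gtil$ from $\Gn$ by inserting $E_v'-1$ single-child vertices directly below each vertex $v$, including the root. Here the $E_v'$ are i.i.d.\ with $\bP(E_v'=j)=2^{-j}$, $j\ge1$.

Let $J_i$ be the position of the $i$th leaf of $\Gtil$ in depth-first order, counted from $1$, so that $\zeta=J_n$. Before conditioning, the offspring numbers in depth-first order are the initial terms of an i.i.d.\ sequence. The position of the $i$th zero of that sequence is a sum of $i$ independent geometric variables of mean $2/\nu_0$. By Chernoff's bound, the probability that it differs from $2i/\nu_0$ by more than $\eps n$ for some $i\le n$ is exponentially small in $n$. The conditioning event has probability of order $n^{-3/2}$. Hence
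\begin{equation}\label{leaves}
\frac\zeta n\longrightarrow\frac2{\nu_0}\qquad\mbox{and}\qquad\max_{i\le n}\left|\frac{J_i}\zeta-\frac in\right|\longrightarrow0\qquad\mbox{in probability.}
\end{equation}
With $a_n=(n-1)/c_n'\sim\sigma\sqrt{n/\nu_0}$, Proposition \ref{propkor} now reads
\begin{equation}\label{XH}
\left(\frac{2\cX_{\lfloor\zeta x\rfloor}}{a_n},\ \frac{\cH_{\lfloor\zeta x\rfloor}}{2c_n}\right)_{0\le x\le1}\longrightarrow(h,h).
\end{equation}

For a vertex $w$ of $\Gtil$, let $R(w)$ and $L(w)$ count the siblings of ancestors of $w$ that lie to the right and to the left of its ancestral line. Then $\cX_j=R(w_j)$. The two limits in (\ref{XH}) coincide, so $\max_w\big|2R(w)/a_n-|w|/(2c_n)\big|\to0$ in probability. The law of $\Gtil$ is invariant under reflection, so the same holds for $L$. Averaging the two statements gives
\begin{equation}\label{LR}
\max_w\left|\frac{L(w)+R(w)}{a_n}-\frac{|w|}{2c_n}\right|\longrightarrow0\qquad\mbox{in probability.}
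\end{equation}

Let $x$ lie in the $i$th of the $n-1$ intervals that define $v_n$, and put $\widetilde h_n(x)=\cH_{J_i}/(2c_n)$. By (\ref{leaves}), (\ref{XH}) and the continuity of $h$, we have $\widetilde h_n\to h$ in distribution. The vertex $w_{J_i}$ directly follows the $i$th leaf in depth-first order, so it is a child of $b_i=v_n(x)$. Consequently, with sums over vertices of $\Gn$,
$$L(w_{J_i})+R(w_{J_i})=\sum_{u\preceq b_i}(k_u-1)=a_ng_n(x)\qquad\mbox{and}\qquad\cH_{J_i}=\sum_{u\preceq b_i}E_u'.$$
The first identity and (\ref{LR}) give $\|g_n-\widetilde h_n\|_\infty\to0$ in probability. The height of $\Gtil$ divided by $\sqrt n$ is tight by (\ref{XH}). So the second identity and Lemma \ref{lmlengths}, with $m=2$, give $\|h_n-\widetilde h_n\|_\infty\to0$ in probability. This proves Step 1.\qed

\subsection{Step 2: One Poisson process for all fragmentations}

The function $h_n$ determines $\Gn$. By Step 1 and Skorokhod's representation theorem, we may therefore assume that $h_n\to h$ and $g_n\to h$ uniformly, almost surely. Each rate $\omega_v$ is the increment of $\sum_{u\preceq v}\omega_u$ from the parent of $v$ to $v$, or the value of this sum if $v=\rho$. Hence
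\begin{equation}\label{maxrate}
\max_v\omega_v\le2\|g_n-h_n\|_\infty+1/c_n\longrightarrow0.
\end{equation}
We condition on $h$ and on all the trees. Let $\Pi$ be an independent Poisson process on $[0,1]\times(0,\infty)^2$ with Lebesgue intensity. For $g=h$ or $g=g_n$, let
$$I_g(\xi,y)=\{x\in[0,1]\colon m_g(\xi,x)\ge y\}.$$
This is the largest interval around $\xi$ on which $g\ge y$, and it is empty if $g(\xi)<y$. We say that a point $(\xi,y,s)\in\Pi$ with $y\le g(\xi)$ \emph{marks $I_g(\xi,y)$ at time $s|I_g(\xi,y)|$}. We first check that this rule generates both kinds of cuts.
\begin{itemize}
\item Let $g=h$ and $y<h(\xi)$, and let $a$ be the ancestor of $p(\xi)$ at height $y$. Then $I_h(\xi,y)=p^{-1}(\cT_a)$, where $\cT_a$ is the subtree above $a$, and we place the mark at $a$. By Fubini's theorem, $(\xi,y)\mapsto a$ maps $d\xi\,dy$ to $\mu_{\rm Br}(\cT_a)\,\ell(da)$. Multiplying $s$ by $|I_h(\xi,y)|=\mu_{\rm Br}(\cT_a)$ cancels this density. So the marks have intensity $\ell(da)\,dt$, as required.
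\item Let $g=g_n$. For a branch point $v$, put $G_v=\sum_{u\preceq v}\omega_u$ and $I_v=\{x\colon v\preceq v_n(x)\}$. The set $I_v$ is an interval on which $g_n\ge G_v$. The adjacent steps of $v_n$ take values in strict ancestors of $v$, so there $g_n\le G_v-\omega_v$. Hence $I_{g_n}(\xi,y)=I_v$ on the rectangle $I_v\times(G_v-\omega_v,G_v]$. These rectangles tile the region under the graph of $g_n$. So the first times at which the intervals $I_v$ are marked are independent and exponential with rates $\omega_v$, and we take them as the $\theta_v$.
\end{itemize}

Fix $x,z\in[0,1]$ and $t>0$, and consider
$$A_g=\big\{(\xi,y,s)\colon I_g(\xi,y)\mbox{ contains exactly one of $x$ and $z$, and }s|I_g(\xi,y)|\le t\big\}.$$
The interval $I_g(\xi,y)$ contains $x$ but not $z$ if and only if $m_g(x,z)<y\le g(x)$ and $\xi\in I_g(x,y)$. In that case it equals $I_g(x,y)$. So almost every such level $y$ contributes area $t$ in the variables $(\xi,s)$. Adding the symmetric contribution gives $|A_g|=t\,d_g(x,z)$. In particular, $|A_{g_n}|\to|A_h|$.

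With $\eps_n=\|g_n-h\|_\infty$, we have $I_h(\xi,y+\eps_n)\subseteq I_{g_n}(\xi,y)\subseteq I_h(\xi,y-\eps_n)$. For each $\xi$, it follows that $|I_{g_n}(\xi,y)|\to|I_h(\xi,y)|$ for all but countably many $y$. Also $m_{g_n}\to m_h$ uniformly. Thus $1_{A_{g_n}}\to1_{A_h}$ almost everywhere, and Scheff\'e's lemma gives $|A_{g_n}\triangle A_h|\to0$.

Almost surely, $\tau(x,z)>t$ if and only if $\Pi$ has no point in $A_h$. The path from $v_n(x)$ to $v_n(z)$ consists of their last common ancestor $v$, and of the vertices $u$ for which $I_u$ contains exactly one of $x$ and $z$. So $\tau_n(x,z)>t$ if and only if $\Pi$ has no point in $A_{g_n}$ and $\theta_v>t$. The conditional probability that exactly one of $\tau_n(x,z)$ and $\tau(x,z)$ exceeds $t$ is therefore at most
$$|A_{g_n}\triangle A_h|+t\max_v\omega_v,$$
which tends to $0$ by (\ref{maxrate}). Bounded convergence gives $e_n(t)\to0$, proving Step 2.\qed

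\subsection{Step 3: The residual height via the branching property}

\begin{lm}\label{lmbranch}
Fix $t>0$ and cut all branch points $v$ of $\Gn$ with $\theta_v\le t$. List the components in the depth-first order of their roots, and let $n_1,\dots,n_N$ be their numbers of leaves. Given these numbers, the components are independent and distributed as $\cG^{(n_1)},\dots,\cG^{(n_N)}$, where $\cG^{(1)}$ is a single vertex.
\end{lm}
\begin{proof}
The tree and its set of cut vertices are determined by the components $\ff_1,\dots,\ff_N$ and by gluing instructions $\gamma$. These consist of the numbers $n_i$ and, for each $i$ and $j\le n_i$, the ordered list of indices of the components attached to the $j$th leaf of $\ff_i$. The list is empty for a leaf of $\Gn$. For fixed $\gamma$, each $\ff_i$ ranges freely over the trees with $n_i$ leaves.

The probability of a configuration is proportional to a product over its vertices. With $s=tc_n'/(n-1)$, an uncut branch point $v$ contributes $\nu_{k_v}e^{-s(k_v-1)}$. The contributions of leaves and cut vertices depend only on $\gamma$. So the probability is
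$$C(\gamma)\prod_{i=1}^N\ \prod_{v\in\Br(\ff_i)}\nu_{k_v}e^{-s(k_v-1)}=C(\gamma)\prod_{i=1}^Ne^{-s(n_i-1)}\nu_0^{-n_i}\,\bP(\cG=\ff_i).$$
Given $\gamma$, this is proportional to $\prod_i\bP(\cG=\ff_i)$, which proves the claim.
\end{proof}

Let $q_n(t)=\iint\bP(\tau_n(x,z)>t)\,dx\,dz$. The branch points of a component with $n_i$ leaves have $\pi_n$-mass $(n_i-1)/(n-1)$. By this and Step 2,
\begin{equation}\label{q}
q_n(t)=\bE\sum_i\Big(\frac{n_i-1}{n-1}\Big)^2\ \underset{n\to\infty}{\longrightarrow}\ q(t):=\bE\iint e^{-t\,d_h(x,z)}\,dx\,dz.
\end{equation}
Since $\mu_{\rm Br}$ has no atoms, $q(t)\to0$ as $t\to\infty$.

Put $Z_n=c_n'r_n(0)=\max_vS(v)$. By Lemma \ref{lmdisc}, $Z_n$ is at most a sum of $n-1$ standard exponential variables. Hence
$$K_n:=\max_{2\le j\le n}\bE\left[r_j(0)^4\right]^{1/4}<\infty.$$
The quantity $c_n'\int_0^1(\tau_n(x,z)-t)^+dz$ is the integral, from time $t$ until $v_n(x)$ is cut, of the total rate of the component containing $v_n(x)$. For $t=0$, the maximum of these integrals is $Z_n$, and its law does not change if all rates are multiplied by a constant. The clocks that have not rung by time $t$ start afresh. So Lemma \ref{lmbranch} shows that, given $n_1,\dots,n_N$, the variable $c_n'r_n(t)$ is the maximum of independent copies of $Z_{n_1},\dots,Z_{n_N}$, where $Z_1=0$.

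Bound the fourth power of this maximum by the sum of the fourth powers. Since $c_j'/c_n'=\sqrt{j/n}$, and $j/n\le2(j-1)/(n-1)$ for $j\ge2$, we obtain
\begin{equation}\label{key}
\bE\left[r_n(t)^4\right]\le K_n^4\,\bE\sum_{i\colon n_i\ge2}\Big(\frac{n_i}n\Big)^2\le4K_n^4\,q_n(t).
\end{equation}

It remains to bound $K_n$. By (\ref{q}), there are $t_0$ and $n_0$ such that $4q_j(t_0)\le1/16$ for all $j>n_0$. We have $r_j(0)\le t_0+r_j(t_0)$, so (\ref{key}) and Minkowski's inequality give
$$\bE\left[r_j(0)^4\right]^{1/4}\le t_0+K_j/2\le t_0+K_n/2,\qquad n_0<j\le n.$$
Hence $K_n\le\max(K_{n_0},\,t_0+K_n/2)$. As $K_n$ is finite, it follows that $K_n\le K:=\max(K_{n_0},2t_0)$ for all $n$. Now (\ref{q}) and (\ref{key}) yield
$$\limsup_{n\to\infty}\bE\left[r_n(t)^4\right]\le4K^4q(t),$$
which tends to $0$ as $t\to\infty$. This proves Step 3.\qed

\end{document}
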